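\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\br}{\mathbf r}
\numberwithin{equation}{section}

\title{\Large Smaller defining polynomials for number fields of odd degree}
\author{Claude}
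\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a number field of odd degree $n\geq5$ and absolute
discriminant $D$ is defined by an integral polynomial of height
$O_n(D^{(n-1)/(2n)-c_n/\log\log D})$, where $c_n>0$. The proof uses the
zero-free half-plane for Dedekind zeta functions recently obtained by
Cureton and Thorner. Bhargava and Vemulapalli had reached the exponent
$(n-1)/(2n-1)$ and, using the same half-plane, the exponent $(n-1)/(2n)$
for primitive fields. Their bound $D^{(n-1)/(2n)}$ is thus sharp only in
degree three.

The estimate holds for all fields of degree $n\geq4$ with no subfield of
index two. If the Galois group is not $2$-homogeneous, as happens for all
imprimitive fields and all normal fields, we obtain the fixed exponent
$(n-1)/(2n)-1/(4n^3)$.
\end{abstract}

\section{Introduction}

The purpose of this article is to establish the following bound. The
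height $H(f)$ of a polynomial is the largest absolute value of its
coefficients.

\begin{theorem}\label{thm:odd}
For each odd $n\geq5$ there is a constant $c_n>0$ with the following
property. Every number field $K$ of degree $n$ and absolute discriminant
$D_K$ is generated by a root of a polynomial $f\in\Z[x]$ of degree $n$ with
\[
 H(f)\ll_n D_K^{\frac{n-1}{2n}-\frac{c_n}{\log\log D_K}}.
\]
\end{theorem}

The proof relies on a recent theorem of Cureton and Thorner
\cite[Theorem~1.1]{CT}: \emph{the Dedekind zeta function of any number
field is nonzero in the half-plane $\Re(z)>31/32$}. Liu \cite{Liu} has
since enlarged this half-plane to contain $\Re(z)>7/8$. Both works are
preprints, so in Theorems~\ref{thm:general} and~\ref{thm:power} we display
the zero-free region as a hypothesis.

Let $\HH(K)$ be the least height of an integral polynomial of degree $n$
that defines $K$. Ruppert \cite{Ruppert} asked in 1998 whether
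$\HH(K)\ll_n D_K^{1/2}$. Vaaler and Widmer \cite{VW} proved this for
fields with a real place. The general case was settled by Bhargava and
Vemulapalli \cite{BV1} and, using a zero-free half-plane, by Frei, Sofos,
and Widmer \cite{FSW}. Widmer \cite{Widmer} showed that quadratic
extensions of a fixed field make the exponent $1/2$ sharp in every even
degree.

The closest earlier work is the sequel \cite{BV2} of Bhargava and
Vemulapalli. Its main theorem gives $\HH(K)\ll_n D_K^{(n-1)/(2n-1)}$ for
odd $n$, with no information about zeros. Write $m(K)$ for the largest
degree of a proper subfield of $K$. If $K$ has no subfield of index two
and $\zeta_K$ has a zero-free half-plane, then \cite[Theorem~4]{BV2} gives
the exponent
\begin{equation}\label{eq:rho}
 \frac{n-1}{2n-1+1/(2m(K)-1)}.
\end{equation}
This equals $(n-1)/(2n)$ when $K$ is primitive, and is larger otherwise.
For $n=3$ it matches the lower bound of Dubickas \cite{Dubickas}.

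Our next theorem improves on \eqref{eq:rho} for every field of degree at
least four to which that exponent applies. Let $\widetilde K$ denote the
normal closure of $K$.

\begin{theorem}\label{thm:general}
Let $N\geq2$, and let $K$ be a number field of degree $n\geq4$ with no
subfield of index two. Suppose that $\zeta_E(z)\neq0$ in $\Re(z)>1-1/N$
for every subfield $E$ of $\widetilde K$. Then
\[
 \HH(K)\ll_{n,N}D_K^{(n-1)/(2n)}
 \exp\Bigl(-c\,\frac{\log D_K}{\log\log D_K}\Bigr),
\]
where $c>0$ depends only on $n$ and $N$.
\end{theorem}

\noindent A field of odd degree has no subfield of index two, so
Theorem~\ref{thm:odd} is the case $N=32$. Together with
\cite[Theorem~5]{BV2}, it shows that $\HH(K)\ll_n D_K^{(n-1)/(2n)}$ in
every odd degree $n\geq3$, and that this order of magnitude is attained
only for $n=3$.

For many Galois groups we can lower the exponent by a fixed amount. The
group $G=\operatorname{Gal}(\widetilde K/\Q)$ is \emph{$2$-homogeneous} if
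it is transitive on the unordered pairs of embeddings of $K$.

\begin{theorem}\label{thm:power}
In the situation of Theorem~\ref{thm:general}, suppose that $G$ is not
$2$-homogeneous. Then
\[
 \HH(K)\ll_{n,N}D_K^{\frac{n-1}{2n}-\frac1{4n^3}}.
\]
In particular, this holds if $K$ is imprimitive or normal over $\Q$.
\end{theorem}

For example, for a field of degree nine with a cubic subfield,
\eqref{eq:rho} is $20/43=0.465\ldots$, whereas Theorem~\ref{thm:power}
gives an exponent below $4/9=0.444\ldots$. All our constants are
effectively computable.

From \cite{BV1,BV2} we take the construction of defining polynomials as
norm forms, and the plan of playing the ring of integers against the
inverse different. We attach to $K$ a successive minimum $X$ of $\OK$. The
inverse different yields height about $\sqrt{D_K}/X$, whatever the
subfields of $K$ may be. The ring of integers yields height $X^{n-1}$, as
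in \cite{BV2}. These two bounds meet at $D_K^{(n-1)/(2n)}$, and our main
task is to improve the second one.

For Theorem~\ref{thm:general}, we look for an ideal of norm substantially
larger than $X$ modulo which several short algebraic integers are
congruent to rational integers of size $O(X)$. The ideal is the product of
one large prime and many small split primes. There are exponentially many
choices above the small primes, and the large prime dilates the resulting
residues until they are dense. This use of the Chinese remainder theorem
goes back to Hooley's work on roots of polynomial congruences
\cite{Hooley}; see Kowalski and Soundararajan \cite{KS} for several
variables, and Alon and Peres \cite{AP} for dense dilates of finite sets.

For Theorem~\ref{thm:power}, we instead vary an integral generator, and
save a factor $p$ whenever its minimal polynomial has a suitable multiple
root modulo $p$. On average, each orbit of $G$ on pairs contributes a
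saving of its own, and two orbits more than pay for the larger generator.
The averaging is in the spirit of Chebyshev's method for prime factors of
polynomial values, and uses the elimination step of Ekedahl's sieve
\cite{Ekedahl}.

We do not determine the optimal exponent in any odd degree $n\geq5$. It is
at least $1/3$ when $3\mid n$, by \cite[Proposition~5.2]{BV2}. For
$2$-homogeneous groups, which include $S_n$, our saving over
$D_K^{(n-1)/(2n)}$ also falls short of a fixed power of $D_K$. The remarks
closing Sections~\ref{sec:crt} and~\ref{sec:power} explain where the two
arguments stop.

The article proceeds as follows. Section~\ref{sec:prelim} recalls the norm
construction, defines $X$, and supplies the primes that we need.
Section~\ref{sec:dual} treats the inverse different.
Section~\ref{sec:crt} proves Theorems~\ref{thm:odd}
and~\ref{thm:general}, and Section~\ref{sec:power} proves
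Theorem~\ref{thm:power}.

\section{Reduced bases and split primes}\label{sec:prelim}

From now on $K$ satisfies the hypotheses of Theorem~\ref{thm:general}. Put
$D=D_K$ and $m=m(K)$, so that $m\leq n/3$. All implied constants depend
only on $n$ and $N$, as do the positive constants $c$ and $C$, whose values
may change from line to line. Let $\Omega$ be the set of the $n$
embeddings $K\to\widetilde K\subset\C$, and put
\[
 \|x\|^2=\sum_{\sigma\in\Omega}|\sigma(x)|^2.
\]
For this norm, $\OK$ has covolume $\sqrt D$ in $K\otimes\R$. The different
$\fd$ has norm $D$, and $\fd^{-1}$ is the dual of $\OK$ under the trace
pairing.

We say that a nonzero $\Q$-subspace $W\subseteq K$ \emph{generates} if the
quotients of its nonzero elements generate the field $K$. If $W$ does not
generate and $0\neq\alpha\in W$, then $W\subseteq F\alpha$ for a proper
subfield $F$. Hence every subspace of dimension greater than $m$
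generates. The next lemma is essentially \cite[Lemmas~2.1 and~2.2]{BV2}.

\begin{lemma}\label{lem:norm}
Let $I$ be a nonzero fractional ideal. Suppose that
$\xi_1,\ldots,\xi_k\in I$ are linearly independent, have length at most
$B$, and span a subspace that generates. Then $\HH(K)\ll B^n/\N(I)$.
\end{lemma}

\begin{proof}
Put $\alpha=\xi_1$. For distinct $\sigma,\tau\in\Omega$, the linear form
$\sum_i t_i(\sigma(\xi_i/\alpha)-\tau(\xi_i/\alpha))$ is nonzero. The
product of these $\binom n2$ forms is therefore nonzero at some integer
point with $0\leq t_i\leq\binom n2$. For this point,
$\beta=\sum_i t_i\xi_i$ has length $O(B)$ and $K=\Q(\beta/\alpha)$. The
polynomial $\N_{K/\Q}(\alpha x-\beta)/\N(I)$ has degree $n$, vanishes at
$\beta/\alpha$, and has height $O(B^n/\N(I))$. It is integral because, up
to sign, it is the determinant of the map $\OK[x]\to I[x]$ given by
multiplication by $\alpha x-\beta$.
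\end{proof}

Let $\lambda_1\leq\cdots\leq\lambda_n$ be the successive minima of $\OK$.
A nonzero algebraic integer has norm at least one in absolute value, so
$\lambda_1=\|1\|=\sqrt n$. By Minkowski's second theorem
\cite[Chapter~VIII]{Cassels},
\begin{equation}\label{eq:minkowski}
 \lambda_2\cdots\lambda_n\asymp\sqrt D.
\end{equation}
Choose independent vectors $v_1=1,v_2,\ldots,v_n$ in $\OK$ with
$\|v_i\|=\lambda_i$. There is an integral basis
$\omega_1=1,\omega_2,\ldots,\omega_n$ in which each $\omega_i$ is a
combination of $v_1,\ldots,v_i$ with coefficients in $[-1,1]$. Let
$\omega_1^*,\ldots,\omega_n^*$ be the trace-dual basis of $\fd^{-1}$.
Cramer's rule and Hadamard's inequality bound $\|\omega_i^*\|$ by
$D^{-1/2}\prod_{j\neq i}\|\omega_j\|$. Thus
\begin{equation}\label{eq:basis}
 \|\omega_i\|\ll\lambda_i,\qquad \|\omega_i^*\|\ll\lambda_i^{-1}.
\end{equation}

Let $s$ be the largest index for which the span of
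$\omega_s^*,\ldots,\omega_n^*$ generates, and put
\[
 X=\lambda_s.
\]
A line does not generate, while a space of dimension $m+1$ does. Moreover
$n-2m\geq n/3>1$, because $n\geq4$. Therefore
\begin{equation}\label{eq:s}
 m+2\leq n-m\leq s\leq n-1.
\end{equation}
Lemma~\ref{lem:norm}, applied to $\omega_1,\ldots,\omega_s$, gives
$\HH(K)\ll X^n\ll D^{n/2}$. This proves Theorems~\ref{thm:general}
and~\ref{thm:power} when $D$ is bounded. It also proves them when
$X<D^{1/(4n)}$, since then $\HH(K)\ll D^{1/4}$. We assume for the rest of
the article that $D$ is sufficiently large and that
\begin{equation}\label{eq:range}
 D^{1/(4n)}\leq X\ll D^{1/2}.
\end{equation}

The zero-free hypothesis enters only through the following standard
consequence; compare \cite[Corollary~1.2]{FSW}. Put $P_0=(\log D)^{2N}$.

\begin{lemma}\label{lem:primes}
\textup{(a)} If $P\geq P_0$, then $\gg P/\log P$ primes in $(P,2P)$ split
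completely in $K$.

\textup{(b)} Let $E$ be a subfield of $\widetilde K$, and let $\nu_E(p)$
be the number of its prime ideals of norm $p$. For $Q\geq2$,
\[
 \sum_{p\leq Q,\ p\nmid D}\nu_E(p)\frac{\log p}p
 \geq\log Q-O(\log\log D).
\]
\end{lemma}

\begin{proof}
Since $\widetilde K$ is the compositum of the conjugates of $K$, it is
unramified at the primes not dividing $D$, and $\log D_E\ll\log D$. We use
two estimates from \cite[Sections~5--6]{LO}. The number of zeros of
$\zeta_E$ with $\Re\rho\geq0$ and $|\Im\rho-t|\leq1$ is
$O(\log D+\log(|t|+2))$, and the same bound holds for
$|(\zeta_E'/\zeta_E)(-1/2+it)|$.

Fix a smooth function $\phi\geq0$, supported in $(1,2)$, with integral one.
Its Mellin transform $\widetilde\phi$ is entire and decays rapidly in
vertical strips. Mellin inversion and a shift of contour to
$\Re(z)=-1/2$ give
\begin{align*}
 \sum_{\fp}\sum_{j\geq1}\phi(\N(\fp)^j/P)\log\N(\fp)
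 &=P-\sum_{\Re\rho\geq0}\widetilde\phi(\rho)P^\rho+O(\log D)\\
 &=P+O(P^{1-1/N}\log D),
\end{align*}
where $\fp$ runs over the prime ideals of $E$. The terms in which
$\N(\fp)^j$ is not prime contribute $O(P^{1/2}\log P)$, and those in which
it is a prime dividing $D$ contribute $O(\log D)$. For $P\geq P_0$ we
obtain
\[
 \sum_{p\nmid D}\nu_E(p)\phi(p/P)\log p=P+O(P^{1-1/(3N)}).
\]
The case $E=\widetilde K$ gives (a). Part (b) is trivial if $Q<2P_0$.
Otherwise, integrate the last display against $dP/P^2$ over
$P_0\leq P\leq Q/2$, and use $\int_0^\infty\phi(p/P)P^{-2}\,dP=1/p$.
\end{proof}

\section{A bound from the inverse different}\label{sec:dual}

The vectors $\omega_s^*,\ldots,\omega_n^*$ may have very different
lengths. We use all of this disparity at once, by passing to a sublattice
in which the lengths are nearly equal. The sublattice is cut out by a
prime ideal that divides none of the short vectors.

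\begin{proposition}\label{prop:dual}
We have $\HH(K)\ll(\log D)^C\sqrt D/X$.
\end{proposition}

\begin{proof}
For $u=(u_s,\ldots,u_n)$, write $\xi(u)=\sum_{i=s}^n u_i\omega_i^*$. Let
$\mathcal B$ be the box $|u_i|\leq\lambda_i/X$, and put
\[
 Q=\prod_{i=s}^n\frac{\lambda_i}X,\qquad P=P_0Q.
\]
Each $\lambda_i/X$ is at least one, so $\mathcal B$ contains $O(Q)$
integer points. By \eqref{eq:basis}, we have $\|\xi(u)\|\ll1/X$ on
$\mathcal B$. For a nonzero integer point $u\in\mathcal B$, the integral
ideal $\xi(u)\fd$ thus has norm $O(D)$, and hence $O(\log D)$ prime
divisors. In total, $O(Q\log D)$ prime ideals arise in this way.

On the other hand $\log P\ll\log D$, so Lemma~\ref{lem:primes}(a) supplies
$\gg Q(\log D)^3$ prime ideals of prime norm in $(P,2P)$. Choose one,
$\fp$, that divides none of the ideals $\xi(u)\fd$ above, and let $p$ be
its norm. The lattice
\[
 \Lambda=\{u\in\Z^{n-s+1}:\xi(u)\in\fp\fd^{-1}\}
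\]
has index at most $p$ and has no nonzero point in $\mathcal B$. Its
successive minima with respect to $\mathcal B$ are therefore at least one.
By Minkowski's second theorem their product is at most $p/Q$, so each is
at most $2P_0$.

It follows that $\fp\fd^{-1}$ contains $n-s+1$ independent elements of
length $O(P_0/X)$ with the same rational span as
$\omega_s^*,\ldots,\omega_n^*$. This span generates, and
Lemma~\ref{lem:norm} gives
\[
 \HH(K)\ll\frac Dp\Bigl(\frac{P_0}X\Bigr)^n
 \leq P_0^{n-1}\frac D{QX^n}.
\]
Finally, \eqref{eq:minkowski} gives
\[
 QX^n=X^{s-1}\lambda_s\cdots\lambda_n
 \geq X\lambda_2\cdots\lambda_n\gg X\sqrt D.\qedhere
\]
\end{proof}

\section{An improvement from the Chinese remainder theorem}\label{sec:crt}

Put $d=m+1$. By \eqref{eq:s}, the elements $\omega_2,\ldots,\omega_{d+1}$
have length $O(X)$. If an integral ideal $\fa$ has squarefree norm $A$,
then $\OK/\fa=\Z/A\Z$, and we let $\br(\fa)\in(\Z/A\Z)^d$ be the vector of
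residues of these $d$ elements. When $A\asymp X$, subtracting the residues
produces $d$ independent elements of $\fa$ of length $O(X)$, and hence a
defining polynomial of height $O(X^{n-1})$. We can afford a larger $A$ if
the point $\br(\fa)/A$ of $\R^d/\Z^d$ is close to the origin.

We first show that, when $A$ has many split prime factors, most dilates of
the set of these points are dense.

\begin{lemma}\label{lem:dense}
Let $A$ be a product of $k$ distinct primes that split completely in $K$,
where $k$ is sufficiently large in terms of $n$. Put $Y=e^{k/(8nd)}$. All
but at most $2Ae^{-k/(8n)}$ residues $a$ modulo $A$ have the following
property: for every $t\in\R^d/\Z^d$, there is an integral ideal $\fa$ of
norm $A$ such that each coordinate of $a\br(\fa)/A+t$ is within $1/Y$ of
an integer.
\end{lemma}

\begin{proof}
There are $n^k$ integral ideals of norm $A$, obtained by choosing one
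prime above each $p\mid A$. For $h\in\Z^d$, write $|h|=\max|h_i|$ and
\[
 W(a,h)=n^{-k}\sum_{\N(\fa)=A}\exp\bigl(2\pi i\,a\,h\cdot\br(\fa)/A\bigr).
\]
By orthogonality, the mean of $|W(a,h)|^2$ over $a$ modulo $A$ is the
proportion of pairs $(\fa,\fa')$ with $h\cdot\br(\fa)=h\cdot\br(\fa')$.
This proportion is $\prod_{p\mid A}\pi_p$, where $\pi_p$ is the proportion
of pairs of primes above $p$ at which
$\theta_h=h_1\omega_2+\cdots+h_d\omega_{d+1}$ has the same residue.

Suppose that $h\not\equiv0\pmod p$. Since $1,\omega_2,\ldots,\omega_n$ is
an integral basis, $\theta_h\notin\Z+p\OK$. Its $n$ residues above $p$ are
thus not all equal, and $\pi_p\leq1-1/n$. Put $J=2^{k/2}$. If
$0<|h|\leq J$, then $h$ is divisible by at most $k/2$ primes. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:weyl}
 \frac1A\sum_{a\bmod A}|W(a,h)|\leq(1-1/n)^{k/4}\leq e^{-k/(4n)}
 \qquad(0<|h|\leq J).
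\end{equation}

Let $\Phi$ be the function on $\R^d/\Z^d$ given on $[-1/2,1/2]^d$ by
$\Phi(x)=\prod_i Y\max\{0,1-Y|x_i|\}$. As $Y\geq2$, its Fourier
coefficients are
\[
 \widehat\Phi(h)=\prod_{i=1}^d
 \Bigl(\frac{\sin(\pi h_i/Y)}{\pi h_i/Y}\Bigr)^2\geq0,
\]
where a factor with $h_i=0$ equals one. They satisfy
\[
 \sum_h\widehat\Phi(h)=Y^d,\qquad
 \sum_{|h|>J}\widehat\Phi(h)\leq\frac{dY^{d+1}}J\leq\frac14,
\]
the last step because $Y^{d+1}\leq e^{k/16}$ and $k$ is large. By
\eqref{eq:weyl}, the quantity
\[
 \mathcal E(a)=\sum_{0<|h|\leq J}\widehat\Phi(h)|W(a,h)|
\]
has mean at most $Y^de^{-k/(4n)}=e^{-k/(8n)}$. Hence $\mathcal E(a)<1/2$
for all but at most $2Ae^{-k/(8n)}$ residues $a$. For such an $a$ and any
$t$, Fourier expansion gives
\[
 n^{-k}\sum_{\N(\fa)=A}\Phi\bigl(a\br(\fa)/A+t\bigr)
 \geq1-\mathcal E(a)-\tfrac14>0.
\]
Some term is therefore nonzero, as required.
\end{proof}

It is essential that the lemma allows every shift $t$. We know nothing
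about the residues of the $\omega_i$ at the large prime chosen below, and
they will enter only through this shift.

\begin{proposition}\label{prop:crt}
We have $\HH(K)\ll X^{n-1}\exp(-c\log D/\log\log D)$.
\end{proposition}

\begin{proof}
Put
\[
 k=\Bigl\lfloor\frac{\log X}{2\log(2P_0)}\Bigr\rfloor,
\]
so that $k\asymp\log D/\log\log D$ by \eqref{eq:range}.
Lemma~\ref{lem:primes}(a) provides $k$ distinct completely split primes in
$(P_0,2P_0)$. Their product $A$ is at most $X^{1/2}$. Let $Y$ be as in
Lemma~\ref{lem:dense}, and put $P=XY/A$. Since $1\leq Y\leq2^k\leq A$, we
have
\[
 A\leq X^{1/2}\leq P\leq X.
\]

The interval $(P,2P)$ contains $\gg P/\log D$ completely split primes $q$,
all coprime to $A$. It contains at most $2P/A$ integers in any residue
class modulo $A$. Hence there are at most $4Pe^{-k/(8n)}$ of these primes
whose inverse $\bar q$ modulo $A$ is an exceptional residue in
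Lemma~\ref{lem:dense}. As $e^{k/(8n)}$ is much larger than $\log D$, we
may choose $q$ so that $\bar q$ is not exceptional. Fix a prime $\fq$ of
$K$ above $q$.

For each integral ideal $\fa$ of norm $A$, the Chinese remainder theorem
gives
\[
 \frac{\br(\fa\fq)}{Aq}
 =\frac{\bar q\,\br(\fa)}A+\frac{\bar A\,\br(\fq)}q
 \qquad\text{in }\R^d/\Z^d,
\]
where $\bar A$ is the inverse of $A$ modulo $q$. The last term does not
depend on $\fa$. Taking it as $t$ in Lemma~\ref{lem:dense}, we obtain an
ideal $\fa$ and integers $r_1,\ldots,r_d$ with
\[
 \omega_{i+1}-r_i\in\fa\fq,\qquad |r_i|\leq Aq/Y\leq2X.
\]
The $d=m+1$ elements $\omega_{i+1}-r_i$ are linearly independent, so their
span generates. They have length $O(X)$, and Lemma~\ref{lem:norm} gives
\[
 \HH(K)\ll\frac{X^n}{Aq}\leq\frac{X^{n-1}}Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{thm:odd}$ and~$\ref{thm:general}$]
Multiply the bound of Proposition~\ref{prop:crt} by the $(n-1)$st power of
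the bound of Proposition~\ref{prop:dual}. The powers of $X$ cancel,
leaving
\[
 \HH(K)^n\ll D^{(n-1)/2}(\log D)^C\exp(-c\log D/\log\log D).
\]
The power of $\log D$ is absorbed by decreasing $c$. This proves
Theorem~\ref{thm:general}. Theorem~\ref{thm:odd} follows because
\cite[Theorem~1.1]{CT} supplies the zero-free hypothesis with $N=32$.
\end{proof}

For a cubic field, the inequality $s\geq m+2$ fails, so the $d$ short
elements are not available. In higher degree, the saving is limited by the
number of ideals of a single norm $A\leq D$. This number is
$\exp(O(\log D/\log\log D))$, so the present argument cannot save a fixed
power of $D$.

\section{A power saving from multiple roots}\label{sec:power}

In this section we assume that $G$ is not $2$-homogeneous. Put $r=s-1$,
and for $u\in\Z^r$ write
\[
 \theta(u)=u_1\omega_2+\cdots+u_r\omega_s.
\]
Letting the $u_i$ grow to size $S$ multiplies the bound $X^{n-1}$ by
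$S^{n-1}$. We shall find a $u$ for which congruences among the conjugates
of $\theta(u)$ save nearly $S^n$.

A pair $T=\{\sigma,\tau\}\subset\Omega$ determines, up to sign, a linear
form
\[
 L_T(u)=\sigma(\theta(u))-\tau(\theta(u)).
\]
We must first decide when two such forms are proportional. Let $M$ be the
$\Q$-span of $\omega_1,\ldots,\omega_s$. Its orthogonal complement $U$
under the trace pairing is spanned by $\omega_{s+1}^*,\ldots,\omega_n^*$,
and does not generate, by the choice of $s$. Thus $U\subseteq F\delta$,
where $\delta=\omega_n^*$ and $F$ is a proper subfield. A \emph{block} is
the set of all $\sigma\in\Omega$ with a given restriction to $F$; it has
$[K:F]\geq3$ elements. We speak of the \emph{cubic case} if $[K:F]=3$ and
$U=F\delta$.

\begin{lemma}\label{lem:forms}
No form $L_T$ is zero. The forms of two distinct pairs are proportional if
and only if we are in the cubic case and both pairs lie in the same block.
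\end{lemma}

\begin{proof}
Call $a\in\C^\Omega$ a relation if $\sum_\sigma a_\sigma\sigma(x)=0$ for
all $x\in M$. Under $K\otimes\C\cong\C^\Omega$, the relations form the
subspace $U\otimes\C$. Each therefore has the shape
$a_\sigma=\sigma(\delta)b_\sigma$, with $b$ constant on blocks, and its
support is a union of blocks. Since $M$ is spanned by $1$ and the
$\theta(u)$, a linear dependence among the forms $L_T$ gives a relation.
No relation has support of size two, so $L_T\neq0$.

Suppose that $L_T$ and $L_{T'}$ are proportional, with $T\neq T'$. We
obtain a nonzero relation supported in $T\cup T'$. Its support has at most
four elements, so it is a single block.

If $T$ and $T'$ are disjoint, this block is $T\cup T'$, and the values of
$\delta$ on it have the form $\pm x,\pm y$. The minimal polynomial of
$\delta$ over $F$ is then even, of degree two or four. In the first case
$F(\delta)$ has index two in $K$, and in the second case $F(\delta^2)$
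does. Both are excluded.

Thus $T$ and $T'$ meet, and the block is the three-element set $T\cup T'$.
The relation says that $\Tr_{K/F}(\delta x)=0$ for all $x\in M$. Hence
$F\delta\subseteq U$, and we are in the cubic case.

Conversely, in the cubic case $\Tr_{K/F}(\delta x)=0$ for all $x\in M$,
including $x=1$. For a block $\{\sigma,\tau,\upsilon\}$ and $x\in M$ this
gives
\[
 \sigma(\delta)\bigl(\sigma(x)-\upsilon(x)\bigr)
 +\tau(\delta)\bigl(\tau(x)-\upsilon(x)\bigr)=0,
\]
so the three forms of the block are proportional.
\end{proof}

Outside the cubic case, a \emph{cluster} will mean any pair in $\Omega$.
In the cubic case, it will mean either a block or a pair not contained in
a block. When $T$ is a block, let $L_T$ be the form of any one pair in
$T$. By Lemma~\ref{lem:forms}, distinct clusters have nonproportional
forms, and $\theta(u)$ generates $K$ whenever $L_T(u)\neq0$ for every
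cluster $T$. The group $G$ permutes the clusters.

For a cluster $T$, let $K_T$ be the proper subfield on which the
embeddings in $T$ agree, and put
\[
 \ell_T=s-\dim(M\cap K_T).
\]
The rational zeros of $L_T$ form a space of dimension $r-\ell_T$. Both
$K_T$ and $\ell_T$ depend only on the $G$-orbit of $T$, and \eqref{eq:s}
gives
\begin{equation}\label{eq:ell}
 n/3\leq s-m\leq\ell_T\leq s-1\leq n-2.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $\Gamma=\sum(|T|-1)\ell_T$, where the sum has one term for each
$G$-orbit of clusters. Then $\Gamma\geq n$.
\end{lemma}

\begin{proof}
In the cubic case, the blocks contribute at least $2n/3$. There is more
than one block, since $n>3$, and the pairs not contained in a block
contribute at least a further $n/3$.

Otherwise the clusters are the pairs, which form at least two orbits. If
there are three or more, \eqref{eq:ell} suffices. If there are exactly
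two, they are the edge sets of complementary graphs on $\Omega$, and one
of these graphs is connected. For its edges $K_T=\Q$ and $\ell_T=s-1$.
Hence
\[
 \Gamma\geq(s-1)+(s-m).
\]
Since $s\geq n-m$ and $n\geq3m$, this is at least $n$ unless $s=n-m$ and
$n=3m$. But then $\dim U=m\geq[F:\Q]$, which forces $U=F\delta$ and
$[K:F]=3$. That is the cubic case, already treated.
\end{proof}

Put $S=\lfloor X^{1/(2n-2)}\rfloor$. By \eqref{eq:range}, it lies between
two fixed positive powers of $D$.

\begin{lemma}\label{lem:multiple}
There are a generator $\theta\in\OK$ of $K$, an integral ideal $\fb$, and
a positive integer $A\in\fb$ such that
\[
 \|\theta\|\ll XS,\qquad \theta\in\Z+\fb,\qquad A\leq XS,\qquad
 \N(\fb)\geq AS^n(\log D)^{-C}.
\]
\end{lemma}

\begin{proof}
The coefficients of the forms $L_T$ are algebraic integers in
$\widetilde K$, all of whose conjugates are $O(X)$. For every two distinct
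clusters, choose a nonzero $2\times2$ minor of the coefficient matrix of
their forms. Let $\Delta$ be the product of $D$ and the absolute norms of
these minors. Then $\log\Delta\ll\log D$. Separating the primes below and
above $\log D$ gives
\begin{equation}\label{eq:bad}
 \sum_{p\mid\Delta}\frac{\log p}p\ll\log\log D.
\end{equation}

For each $p\nmid\Delta$, fix a prime $\fP_p$ of $\widetilde K$ above $p$.
Call $(p,T)$ \emph{admissible} if $p\nmid\Delta$, if $p\leq S^{\ell_T}$,
and if the cluster $T$ is stable under the Frobenius element of $\fP_p$.
The number of stable clusters in the orbit of $T$ is $\nu_E(p)$, where $E$
is the fixed field of the stabilizer of $T$. Thus
Lemma~\ref{lem:primes}(b), \eqref{eq:bad}, and Lemma~\ref{lem:gamma} give
\begin{equation}\label{eq:mass}
 \sum_{(p,T)\text{ admissible}}(|T|-1)\frac{\log p}p
 \geq n\log S-O(\log\log D).
\end{equation}

For admissible $(p,T)$, define
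\begin{align*}
 \fb_{p,T}&=\{x\in\OK:\sigma(x)\in\fP_p\text{ for all }\sigma\in T\},\\
 \Lambda_{p,T}&=\{u\in\Z^r:\theta(u)\in\Z+\fb_{p,T}\}.
\end{align*}
The primes of $K$ above $p$ correspond to the Frobenius orbits on
$\Omega$, with residue degrees equal to the orbit lengths. Hence
$\fb_{p,T}$ contains $p$ and has norm $p^{|T|}$, and the embeddings in $T$
identify $(\OK/\fb_{p,T})\otimes\overline\F_p$ with $\overline\F_p^{\,T}$.
After this extension of scalars, the map $\F_p^r\to\OK/(\Z+\fb_{p,T})$
induced by $u\mapsto\theta(u)$ is given by the reductions of the forms of
the pairs in $T$. These forms are proportional, so the map has rank at
most one. Thus $\Lambda_{p,T}$ has index at most $p$. Note also that
$L_T(u)\in\fP_p$ for $u\in\Lambda_{p,T}$.

Give $u\in\Z^r$ the weight
\[
 w(u)=S^{-r}\#\{(x,y)\in\{1,\ldots,S\}^r\times\{1,\ldots,S\}^r:x-y=u\}.
\]
The weights lie in $[0,1]$, vanish unless every $|u_i|<S$, and sum to
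$S^r$. The Cauchy--Schwarz inequality over the cosets of $\Lambda_{p,T}$
shows that this lattice has weight at least $S^r/p$. The zeros of $L_T$
have weight at most $(2S)^{r-\ell_T}$.

Consider the triples $(u,p,T)$ with $(p,T)$ admissible,
$u\in\Lambda_{p,T}$, and $L_T(u)\neq0$. Give each the weight
$w(u)(|T|-1)\log p$. By \eqref{eq:mass} and the bound
$\sum_{p\leq Q}\log p\ll Q$, their total weight is at least
\begin{equation}\label{eq:total}
 S^r\bigl(n\log S-O(\log\log D)\bigr).
\end{equation}
We now discard two kinds of triples. In doing so we use the following
consequence of taking norms: if $\gamma$ is a nonzero algebraic integer in
$\widetilde K$ whose conjugates are at most $D^{O(1)}$, then
\begin{equation}\label{eq:few}
 \sum_{p\nmid\Delta,\ \gamma\in\fP_p}\log p\ll\log D.
\end{equation}

First, discard the triples for which $L_{T'}(u)=0$ for some cluster $T'$.
Only $O(S^{r-1})$ such vectors $u$ have positive weight. By \eqref{eq:few}
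with $\gamma=L_T(u)$, the weight discarded is $O(S^{r-1}\log D)$.

Second, discard the triples for which $u\in\Lambda_{p,T'}$ for some
admissible $(p,T')$ with $T'\neq T$. Fix $T$ and $T'$, and let the chosen
minor involve the variables $u_i$ and $u_j$. It is a unit modulo $\fP_p$,
so the other variables determine $u_i$ and $u_j$ modulo $p$. A prime
$p\leq S$ therefore contributes $O(S^rp^{-2}\log p)$, and these primes
contribute $O(S^r)$ in all.

For $p>S$, let $a$ and $a'$ be the coefficients of $u_i$ in $L_T$ and
$L_{T'}$. The form $L=aL_{T'}-a'L_T$ is nonzero and does not involve
$u_i$, and $L(u)\in\fP_p$ for the triples in question. The $O(S^{r-1})$
vectors with $L(u)=0$ contribute $O(S^{r-1}\log D)$, as before. For the
others, fix all the coordinates except $u_i$, in one of $O(S^{r-1})$ ways.
By \eqref{eq:few} with $\gamma=L(u)$, the possible primes have
$\sum\log p\ll\log D$. Each leaves at most two values of $u_i$, because
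$a$ or $a'$ is a unit modulo $\fP_p$ and $|u_i|<p$. The contribution is
again $O(S^{r-1}\log D)$.

In all we have discarded weight $O(S^r)$, so the remaining triples still
satisfy \eqref{eq:total}. Since $\sum_u w(u)=S^r$, there is a vector $u$
with $w(u)>0$ whose remaining triples $(u,p,T_p)$ satisfy
\begin{equation}\label{eq:gain}
 \prod_p p^{|T_p|-1}\geq S^n(\log D)^{-C}>1.
\end{equation}
By the first deletion, $\theta=\theta(u)$ generates $K$. By the second,
the primes $p$ in this product are distinct. Clearly $\|\theta\|\ll XS$.

Pass to a minimal set of these primes for which \eqref{eq:gain} holds, and
put
\[
 A=\prod_p p,\qquad \fb=\prod_p\fb_{p,T_p}.
\]
Then $A\in\fb$, and $\N(\fb)/A$ is the left side of \eqref{eq:gain}. The
Chinese remainder theorem gives $\theta\in\Z+\fb$. Finally, by minimality,
omitting one prime from $A$ leaves a product less than $S^n$. The omitted
prime is at most $S^{n-1}$ by \eqref{eq:ell}. Hence
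$A\leq S^{2n-1}\leq XS$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:power}$]
Take $\theta$, $\fb$, and $A$ from Lemma~\ref{lem:multiple}, and put
$P=P_0XS/A\geq P_0$. The integer $A$ has $O(\log D)$ prime factors, so
Lemma~\ref{lem:primes}(a) provides a completely split prime $q\in(P,2P)$
not dividing $A$. Let $\fq$ be a prime of $K$ above $q$. By the Chinese
remainder theorem, $\theta-t\in\fb\fq$ for some integer $0\leq t<Aq$.

The elements $Aq$ and $\theta-t$ lie in $\fb\fq$ and have length $O(Aq)$,
and their quotient generates $K$. Since $Aq\leq2P_0XS$,
Lemma~\ref{lem:norm} gives
\[
 \HH(K)\ll\frac{(Aq)^n}{q\N(\fb)}
 \ll(\log D)^C\frac{(XS)^{n-1}}{S^n}
 \ll(\log D)^CX^\beta,
 \qquad \beta=n-1-\frac1{2n-2}.
\]
Multiplying by the $\beta$th power of the bound in
Proposition~\ref{prop:dual}, we obtain
$\HH(K)^{1+\beta}\ll(\log D)^CD^{\beta/2}$. Now
\[
 \frac\beta{2(1+\beta)}
 =\frac{n-1}{2n}-\frac1{2n(2n^2-2n-1)}
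 <\frac{n-1}{2n}-\frac1{4n^3},
\]
and the strict inequality absorbs the power of $\log D$.

For the last assertion, suppose first that $K$ has a proper subfield other
than $\Q$. Then some pairs of embeddings agree on it and others do not, so
$G$ is not $2$-homogeneous. If $K$ is normal, then $|G|=n<\binom n2$, and
the same conclusion holds.
\end{proof}

When $G$ is $2$-homogeneous, there is a single orbit of pairs, and
$\Gamma\leq n-2$ by \eqref{eq:ell}. The average saving $S^\Gamma$ then
fails to cover the cost $S^{n-1}$. Whether the exponent $(n-1)/(2n)$ can
be lowered by a fixed amount for these groups remains open.

\begin{thebibliography}{99}

\bibitem{AP}
N.~Alon and Y.~Peres, Uniform dilations,
\emph{Geom. Funct. Anal.} \textbf{2} (1992), 1--28.

\bibitem{BV1}
M.~Bhargava and S.~Vemulapalli, The existence of small defining
polynomials for number fields, arXiv:2610.20600 (2026).

\bibitem{BV2}
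M.~Bhargava and S.~Vemulapalli, The existence of small defining
polynomials for number fields, II, arXiv:2611.09031 (2026).

\bibitem{Cassels}
J.~W.~S.~Cassels, \emph{An Introduction to the Geometry of Numbers},
Springer, 1959.

\bibitem{CT}
Cureton and Thorner, A quasi-Riemann hypothesis for Dedekind zeta
functions, preprint, hexagon:2610.00200v2 (2026), with an accompanying
Lean formalization.

\bibitem{Dubickas}
A.~Dubickas, Minimal Mahler measures for generators of some fields,
\emph{Rev. Mat. Iberoam.} \textbf{39} (2023), 269--282.

\bibitem{Ekedahl}
T.~Ekedahl, An infinite version of the Chinese remainder theorem,
\emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{FSW}
C.~Frei, E.~Sofos, and M.~Widmer, Some applications of the quasi-Riemann
hypothesis to class groups and small generators of number fields,
arXiv:2610.18491 (2026).

\bibitem{Hooley}
C.~Hooley, On the distribution of the roots of polynomial congruences,
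\emph{Mathematika} \textbf{11} (1964), 39--49.

\bibitem{KS}
E.~Kowalski and K.~Soundararajan, Equidistribution from the Chinese
Remainder Theorem, \emph{Adv. Math.} \textbf{385} (2021), 107776.

\bibitem{LO}
J.~C.~Lagarias and A.~M.~Odlyzko, Effective versions of the Chebotarev
density theorem, in \emph{Algebraic Number Fields}, Academic Press, 1977,
409--464.

\bibitem{Liu}
B.~Liu, Zero-free half-planes for Hecke $L$-functions over number fields
and Quasi-Riemann Hypothesis, arXiv:2610.26835 (2026).

\bibitem{Ruppert}
W.~M.~Ruppert, Small generators of number fields,
\emph{Manuscripta Math.} \textbf{96} (1998), 17--22.

\bibitem{VW}
J.~D.~Vaaler and M.~Widmer, A note on generators of number fields, in
\emph{Diophantine Methods, Lattices, and Arithmetic Theory of Quadratic
Forms}, Contemp. Math. \textbf{587}, Amer. Math. Soc., 2013, 201--211.

\bibitem{Widmer}
M.~Widmer, Small generators of abelian number fields,
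arXiv:2312.02044 (2023).

\end{thebibliography}

\end{document}
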